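\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ins[1]{\mathsf{#1}}

\begin{document}

\title{Orbits of automatic actions: narrow automata and linear activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi proved that the orbit relation of a finitely generated inverse semigroup acting by bounded automata is effectively $\omega$-regular. We extend this to the transitive closure of any relation recognized by a \emph{narrow} B\"uchi automaton. The relation need not be injective, univalent or closed, and the automaton may have exponential activity.

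  We then show that the theorem fails at the next level of Sidki's hierarchy, even for cyclic groups. The orbit relation of a tree automorphism of linear activity need not be $\omega$-regular, and it is undecidable whether such an automorphism has finite order, or is level-transitive. This answers a question of Bartholdi and Mitrofanov.

  In contrast, it is decidable whether the states of an automaton of polynomial activity generate a finite group or semigroup.
\end{abstract}
\maketitle

\section{Introduction}
Let a finitely generated semigroup $G$ act on a language $L\subseteq\Sigma^\omega$, in such a way that the graph of each generator is recognized by a B\"uchi automaton over $\Sigma\times\Sigma$. Every element of $G$ is then recognized by an automaton, but the \emph{orbit relation}
\[\mathscr O_G=\{(x,x\cdot g)\mid x\in L,\ g\in G\}\]
need not be. If an automaton for $\mathscr O_G$ can be computed, then all first-order questions about orbits become decidable.

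Call a state \emph{trivial} if every infinite path from it has equal input and output. An automaton is \emph{bounded} if only finitely many infinite paths from its initial states avoid the trivial states. Bartholdi~\cite{bartholdi:actions} proved that $\mathscr O_G$ is effectively $\omega$-regular when $L$ is closed and $G$ is an inverse semigroup generated by bounded automata. This covers, among others, substitutional subshifts and iterated monodromy groups of post-critically finite polynomials. We determine how far the theorem extends in Sidki's hierarchy of activity~\cite{sidki}, and weaken its other hypotheses.

We relax boundedness in two ways. The trivial states are replaced by any subautomaton whose states generate a finite monoid, the \emph{core}. Next, instead of counting the paths that avoid the core, we count the rectangles $U\times V$ needed to describe their labels. If this number is bounded, we call the automaton \emph{narrow}; see~\S\ref{ss:narrow}. A simple example is the action of $x\mapsto x+1$ and $x\mapsto-1-x$ on the $2$-adic integers. The second map changes every digit, so it is as far as possible from bounded, but it may be put in the core.

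\begin{mainthm}[see Theorem~\ref{thm:closure}]\label{main:closure}
  Let $R\subseteq\Sigma^\omega\times\Sigma^\omega$ be any relation recognized by a narrow automaton. Then its reflexive transitive closure $R^*$ is effectively $\omega$-regular.
\end{mainthm}

Call an action by partial maps of an $\omega$-regular language $L$ \emph{narrow} if the union $R$ of the graphs of a finite set of semigroup generators is given by a narrow automaton. Then $\mathscr O_G=RR^*$ is effectively $\omega$-regular. Bounded automata are narrow, so this contains Bartholdi's theorem.

\begin{maincor}\label{main:decide}
  Given a narrow action of a semigroup $G$ on $L$, one can decide whether
  \begin{itemize}
  \item all orbits are dense, and whether some orbit is dense;
  \item all orbits are infinite, and whether some orbit is infinite;
  \item $G$ is infinite.
  \end{itemize}
\end{maincor}
\begin{proof}
  The word $y$ is in the closure of the orbit of $x$ if, for every $n$, some word in that orbit shares its first $n$ letters with $y$. This is a monadic second-order condition, so the first item follows from B\"uchi's theorem~\cite{buchi}. The second uses the quantifier ``there are infinitely many'', for which see~\cite{kuske-lohrey}. The third is Corollary~\ref{cor:finite}.
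\end{proof}

It is natural to hope that the same holds for automata of \emph{polynomial activity}, in which the number of length-$n$ paths avoiding the trivial states grows polynomially. This is false already in degree one, and for a single generator.

\begin{mainthm}[see~\S\ref{ss:linear}]\label{main:linear}
  \leavevmode
  \begin{enumerate}
  \item There are a group $G$ generated by a Mealy machine of linear activity, and a computable sequence $(g_n)$ in $G$, such that each $g_n$ either has finite order or is level-transitive, and $\{n\mid g_n\text{ has finite order}\}$ is not recursive.
  \item There is a finite-state tree automorphism $g$ of linear activity such that $\mathscr O_{\langle g\rangle}$ is not $\omega$-regular. There is also a Mealy machine of linear activity whose states generate a group with non-$\omega$-regular orbit relation.
  \end{enumerate}
\end{mainthm}

A level-transitive automorphism has all the properties listed in Corollary~\ref{main:decide}, and one of finite order has none. Each of them is therefore undecidable for cyclic groups of linear activity. Thus, in Sidki's hierarchy, the orbit theorem and these corollaries hold for bounded activity and for no higher degree.

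One positive result does hold in every degree, provided that \emph{all} states of the automaton are taken as generators.

\begin{mainthm}[= Theorem~\ref{thm:poly}]\label{main:poly}
  Given an automaton of polynomial activity whose states define partial maps, one can decide whether these maps generate a finite semigroup. In particular, the finiteness problem is decidable for groups generated by Mealy machines of polynomial activity.
\end{mainthm}

We do not settle the finiteness problem for groups generated by arbitrary Mealy machines~\cite[Problem~7.2.1(b)]{gns}. The alphabets in Theorem~\ref{main:linear} are large, and we do not know whether the order problem for linear activity is undecidable over two letters.

\subsection{Suum cuique}
Besides~\cite{bartholdi:actions}, two articles are close to Theorem~\ref{main:closure}. Bondarenko and W\"achter~\cite{bw} decide finiteness of bounded automata groups by following, level by level, the connections made by paths that have already reached the identity. The relations $T_n$ in our proof play the role of their ``$e$-orbits''. D'Angeli, Rodaro and W\"achter~\cite{drw} introduced activity relative to a subautomaton generating a finite semigroup, counting output words as in~\cite{bgkp}. The idea of a core is theirs. For Mealy machines of bounded relative activity, they show that the set of words with infinite orbit is effectively $\omega$-regular, and that finitely generated subsemigroups have decidable finiteness problem. Theorem~\ref{main:closure} gives the whole orbit relation, for a class containing both theirs and Bartholdi's. For Mealy machines, the inductive step in Theorem~\ref{main:poly} is their theorem; we have not found the induction itself recorded.

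The order problem is decidable for bounded activity~\cite{bbsz,bgkp}. It is undecidable for general automata groups, by Gillibert~\cite{gillibert} and Bartholdi--Mitrofanov~\cite{bm}. The linear case is raised in~\cite[\S4]{bm} and in~\cite{bgkp}. Level-transitivity of a finite-state automorphism is decidable in iterated wreath products of cyclic groups~\cite{steinberg}; the general case is listed as open in~\cite{bw}.

Our proof of Theorem~\ref{main:linear} uses the first-return maps of~\cite{bbsz}. From~\cite{bm} it takes the storage of a counter $c$ as an exponent $2^c$, tested by parity. Switching a permutation on and off with a commutator is an idea familiar from Barrington's theorem~\cite{barrington}. The new difficulty is that linear activity forbids doubling an exponent in one step.

\section{Automata and relations}\label{ss:automata}
A \emph{relation} is a subset of $\Sigma^\omega\times\Sigma^\omega$, for a finite alphabet $\Sigma$. Relations are multiplied from left to right, $\Delta$ is the diagonal, $R^*=\bigcup_{k\ge0}R^k$, and $xR=\{y\mid(x,y)\in R\}$.

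An \emph{automaton} $\mathscr A$ is a finite graph on a set $Q$ of states, with edge labels (input, output) in $\Sigma\times\Sigma$, and with sets of initial and of residual states. An infinite path is \emph{accepting} if it visits residual states infinitely often. We write $R_q$ for the set of labels of accepting paths from $q$. An \emph{accepting run} is an accepting path from an initial state, and $\mathscr A$ \emph{recognizes} the set of labels of accepting runs.

We use freely that $\omega$-regular relations of any arity are effectively closed under Boolean operations and projections, and that their equality is decidable~\cite{buchi}. The same holds for synchronous regular relations on finite words.

For a relation $S$, words $u,v\in\Sigma^n$ and sets $U,V\subseteq\Sigma^n$, define the \emph{sections}
\[S@(u,v)=\{(x,y)\mid(ux,vy)\in S\},\qquad S@(U,V)=\bigcup_{u\in U,\,v\in V}S@(u,v).\]
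They satisfy
\begin{equation}\label{eq:product}
  (SS')@(u,v)=\bigcup_{w\in\Sigma^n}\big(S@(u,w)\big)\big(S'@(w,v)\big).
\end{equation}

A \emph{Mealy machine} is an automaton with all states residual, and with exactly one edge for each source state and input letter. If it is invertible, its states define automorphisms of the tree $\Sigma^*$. A tree automorphism $g$ is determined by its \emph{root permutation} of $\Sigma$ and its sections $g@x$ at letters, through $(xw)\cdot g=(x\cdot g)(w\cdot g@x)$. We have $(gh)@x=(g@x)(h@(x\cdot g))$. Elements of $\Sym(\Sigma)$ are identified with automorphisms whose sections are all trivial. An automorphism is \emph{level-transitive} if it is transitive on every $\Sigma^n$. Its \emph{activity} is $n\mapsto\#\{u\in\Sigma^n\mid g@u\ne1\}$. Activity is subadditive, so the automorphisms of at most linear activity form a group.

\section{Narrow automata}\label{ss:narrow}
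A \emph{core} of $\mathscr A$ is a set $C\subseteq Q$ such that no edge leaves $C$, and such that the relations $R_q$ with $q\in C$ generate a finite monoid. The trivial states form a core, because subsets of $\Delta$ multiply by intersection.

The \emph{rank} of a subset of a product $X\times Y$ is the least number of rectangles $U\times V$ of which it is the union. Fix a core $C$. For $q\notin C$, let $E_q^n\subseteq\Sigma^n\times\Sigma^n$ be the set of labels of length-$n$ paths from an initial state to $q$. Let $E^\omega$ be the set of labels of accepting runs that never enter $C$.

\begin{defn}
  The automaton is \emph{narrow}, with core $C$, if there is $B\in\N$ such that $E^\omega$ and all the $E^n_q$ have rank at most $B$.
\end{defn}

Our algorithms receive $\mathscr A$ and $C$, with the promise of narrowness. They need neither $B$ nor the size of the monoid.

\begin{prop}\label{prop:narrow}
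  Let $C$ be a core. Suppose that, for all $n$, the length-$n$ paths from initial states that avoid $C$ have at most $B$ different outputs. Then $\mathscr A$ is narrow. The same holds with inputs instead of outputs. In particular, bounded automata are narrow.
\end{prop}
\begin{proof}
  Each $E^n_q$ has at most $B$ second coordinates. So does $E^\omega$, since distinct infinite words have distinct prefixes of some length. A set with at most $B$ second coordinates has rank at most $B$. The case of inputs is symmetric.

  Let $\mathscr A$ be bounded, and let $C$ consist of the trivial states. Consider a path of length $n\ge\#Q$ from an initial state, avoiding $C$. Its last $\#Q$ edges contain a cycle, so its first $n-\#Q$ edges begin one of the finitely many infinite paths avoiding $C$. The number of such paths is therefore bounded independently of $n$.
\end{proof}

The hypothesis on outputs is the one used in~\cite{drw} for Mealy machines. Narrowness is more general. For instance, if the core is trivial, it is preserved when one adds the inverse automaton, whether or not the generators are injective. Theorem~\ref{main:closure} then also describes the equivalence relation that they generate.

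The condition on $E^\omega$ cannot be omitted. Let $R$ consist of the $(x,y)$ with $y_n=x_{n+1}$ for all large $n$. It is recognized, with empty core, by an automaton that waits in a non-residual state and then jumps to any state of the automaton of the shift. All $E^n_q$ have rank at most $1$. However, $\{x\mid(x,x)\in RR^*\}$ is the set of ultimately periodic words, which is not $\omega$-regular.

For the rest of this section and the next, $\mathscr A$ is narrow with core $C$. Let $\mathcal H$ be the set of unions, including the empty one, of elements of the monoid generated by $\{R_q\mid q\in C\}$. Let $\mathcal H'$ be the set of relations $S$ with $S@(a,b)\in\mathcal H$ for all $a,b\in\Sigma$.

\begin{lem}\label{lem:semiring}
  The sets $\mathcal H$ and $\mathcal H'$ are finite, computable sets of $\omega$-regular relations. They are closed under products and arbitrary unions, and $\mathcal H\subseteq\mathcal H'$.
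\end{lem}
\begin{proof}
  The set $\mathcal H$ is finite and closed under these operations by construction. It is computed by forming products and unions until nothing new appears. A relation is determined by its sections at letters, so $\mathcal H'$ is finite and computable. It is closed under unions, and under products by~\eqref{eq:product}. For $q\in C$, the section $R_q@(a,b)$ is the union of the $R_{q'}$ over all edges $q\to q'$ labeled $(a,b)$, and these $q'$ lie in $C$. Thus $\mathcal H'$ contains $R_q$, as well as $\Delta$ and $\emptyset$, so it contains $\mathcal H$.
\end{proof}

The rectangles may be chosen coherently across all lengths:

\begin{lem}\label{lem:classes}
  One can compute a complete deterministic finite automaton over $\Sigma$, with stateset $Z$ and state map $\delta\colon\Sigma^*\to Z$, such that for $q\notin C$ and $u,v\in\Sigma^n$ the truth of ``$(u,v)\in E^n_q$'' depends only on $q,n,\delta(u),\delta(v)$.
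\end{lem}
\begin{proof}
  Call two words of length $n$ equivalent if they index equal rows and equal columns in every $E^n_q$. There are at most $4^{B\#Q}$ classes in each length. Number the classes in each length by the lexicographic order of their least elements, and let $\Lambda_j$ be the set of words whose class has number $j$.

  For each $j$, the set $\Lambda_j$ is first-order definable from the relations $\bigcup_nE^n_q$, equality of length, and lexicographic order. It is therefore effectively regular. Compute $\Lambda_1,\Lambda_2,\dots$ until one is empty, and take the product of deterministic automata for them.
\end{proof}

\section{Orbits}\label{ss:orbits}
\begin{thm}\label{thm:closure}
  Given a narrow automaton recognizing a relation $R$, one can compute an automaton recognizing $R^*$.
\end{thm}
\begin{proof}
  Let $S_n$ be the set of labels of accepting runs that are in $C$ after $n$ letters, and put $T_n=S_n^*$. Both sequences increase. We first show that $T=\bigcup_nT_n$ is effectively $\omega$-regular, and then add the runs that avoid $C$.

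  \emph{Passing from $n$ to $n+1$.} For $u,v\in\Sigma^n$, the section $S_n@(u,v)$ is a union of relations $R_q$ with $q\in C$. By~\eqref{eq:product} and Lemma~\ref{lem:semiring},
  \[T_n@(U,V)\in\mathcal H\qquad\text{for all }U,V\subseteq\Sigma^n.\]
  Let $D_n$ be the set of labels of accepting runs that are outside $C$ after $n$ letters and in $C$ after $n+1$ letters. Then $S_{n+1}=S_n\cup D_n$, so
  \begin{equation}\label{eq:step}
    T_{n+1}=\bigcup_{k\ge0}T_n(D_nT_n)^k.
  \end{equation}
  For $q\notin C$, let $F_q\in\mathcal H'$ be the set of labels of accepting paths from $q$ whose first edge enters $C$. With $\delta$ as in Lemma~\ref{lem:classes}, put
  \[W_n=\{(q,\delta(u),\delta(v))\mid q\notin C,\ (u,v)\in E^n_q\},\qquad N_n(z,z')=\bigcup_{(q,z,z')\in W_n}F_q.\]
  That lemma gives
  \begin{equation}\label{eq:D}
    D_n@(u,v)=N_n(\delta(u),\delta(v))\qquad\text{for all }u,v\in\Sigma^n.
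  \end{equation}

  \emph{A finite summary.} Put $J=Z\sqcup\{\mathrm{in},\mathrm{out}\}$. Given $u,v\in\Sigma^n$, define subsets of $\Sigma^n$ by
  \[X_z=\Sigma^n\cap\delta^{-1}(z)\quad(z\in Z),\qquad X_{\mathrm{in}}=\{u\},\qquad X_{\mathrm{out}}=\{v\},\]
  and a $J\times J$ matrix over $\mathcal H$ by $M(i,j)=T_n@(X_i,X_j)$. The \emph{summary} of $(u,v)$ is the pair $(W_n,M)$. There are finitely many possible summaries. That of the pair of empty words is computable, since $T_0=S_0^*\in\mathcal H$.

  We claim that, for letters $a,b$, the summary of $(ua,vb)$ can be computed from $a,b$ and the summary of $(u,v)$. Write $z\cdot c$ for the transitions of the automaton of Lemma~\ref{lem:classes}. No edge leaves $C$, so $W_{n+1}$ consists of the triples $(q',z\cdot c,z'\cdot c')$ for which $(q,z,z')\in W_n$ and there is an edge labeled $(c,c')$ from $q$ to $q'\notin C$.

  Extend $N_n$ by $\emptyset$ to a $J\times J$ matrix. For any relation $Y$, equations~\eqref{eq:product} and~\eqref{eq:D} give
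  \[(YD_nT_n)@(X_i,X_j)=\bigcup_{z,z'\in Z}\big(Y@(X_i,X_z)\big)\,N_n(z,z')\,M(z',j).\]
  By~\eqref{eq:step}, the matrix $M^+(i,j)=T_{n+1}@(X_i,X_j)$ is therefore
  \[M^+=\bigcup_{k\ge0}M(N_nM)^k.\]
  This is a computation with matrices over the finite set $\mathcal H'$, and $N_n$ is determined by $W_n$, so $M^+$ is computable from $(W_n,M)$. The sets attached to $(ua,vb)$ are
  \[X'_z=\bigcup_{z_0\cdot c=z}X_{z_0}c,\qquad X'_{\mathrm{in}}=X_{\mathrm{in}}a,\qquad X'_{\mathrm{out}}=X_{\mathrm{out}}b.\]
  Each entry of the new matrix is thus a prescribed union of relations
  \[T_{n+1}@(X_ic,X_jc')=M^+(i,j)@(c,c').\]
  This proves the claim.

  The summaries are therefore the states of a computable deterministic automaton over $\Sigma\times\Sigma$. Since $M(\mathrm{in},\mathrm{out})=T_n@(u,v)$, for each $h\in\mathcal H$ the set
  \[L_h=\{(u,v)\mid|u|=|v|,\ T_{|u|}@(u,v)=h\}\]
  is effectively regular. Hence
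  \[T=\bigcup_{h\in\mathcal H}\{(ux,vy)\mid(u,v)\in L_h,\ (x,y)\in h\}\]
  is effectively $\omega$-regular.

  \emph{Runs that avoid the core.} We have $R=E^\omega\cup\bigcup_nS_n$. A finite chain of steps in $\bigcup_nS_n$ lies in a single $S_n$, so $T=(\bigcup_nS_n)^*$. Therefore $R^*$ is the increasing union of the relations
  \[P_k=\bigcup_{j\le k}T(E^\omega T)^j.\]
  These are effectively $\omega$-regular, because deleting $C$ from $\mathscr A$ gives an automaton for $E^\omega$. Write $E^\omega$ as a union of $B$ rectangles. If a chain uses a step $(x,y)$ and later a step $(x',y')$ from the same rectangle, then $(x,y')\in E^\omega$, and the chain can be shortened. Thus $R^*=P_B$. Finally $P_{k+1}=T\cup P_kE^\omega T$, so it suffices to compute the $P_k$ until two consecutive ones agree.
\end{proof}

We turn to finiteness. For Mealy machines, a semigroup is finite as soon as all its orbits are finite~\cite{dfrw}. This fails in our setting: on $\{0,1\}^*2^\omega$, adding one modulo $2^n$ to the $n$ binary digits is a map of infinite order with finite orbits. We use the following instead.

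\begin{lem}\label{lem:valued}
  Given an $\omega$-regular relation $O$, one can decide whether $\sup_x\#(xO)$ is finite.
\end{lem}
\begin{proof}
  Take a complete deterministic Muller automaton for $O$~\cite{mcnaughton}, and let $O_p$ be the relation accepted from its state $p$. For $x\in\Sigma^\omega$ put $P(x)=\{p\mid xO_p\neq\emptyset\}$. One can decide which sets of states occur as some $P(x)$. For such a set $P$, let $f_P(u)$ be the number of $v\in\Sigma^{|u|}$ such that $(u,v)$ leads from the initial state into $P$.

  The elements of $(ux)O$ have exactly $f_{P(x)}(u)$ different prefixes of length $|u|$. The size of a set of infinite words, taken in $\N\cup\{\infty\}$, is the supremum over $n$ of its number of length-$n$ prefixes. Hence
  \[\sup_x\#(xO)=\max_P\sup_uf_P(u).\]
  Record the last output letter in the state, and then erase the outputs from the labels. This gives a nondeterministic finite automaton in which $f_P(u)$ is the number of accepting paths labeled $u$. Whether that number is bounded is decidable~\cite{weber-seidl}.
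\end{proof}

\begin{cor}\label{cor:finite}
  Given a narrow action of a semigroup $G$ by partial maps, one can decide whether these maps form a finite semigroup.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:closure} and Lemma~\ref{lem:valued}, it suffices to show that the semigroup is finite if and only if the invariant sets $xR^*$ have bounded size. One direction is clear. If the sizes are bounded, then the actions of the generators on these sets fall into finitely many isomorphism classes. An element is determined by its action on one representative of each class, so there are finitely many elements.
\end{proof}

\section{Linear activity}\label{ss:linear}
We prove Theorem~\ref{main:linear}. A configuration of a register machine will be encoded by a tree automorphism, whose first-return map to a fixed letter encodes the next configuration. Registers will be exponents of an odometer. They can be halved and moved, but not copied, so we first show that this is enough to compute.

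\subsection{Halving machines}
A \emph{halving machine} has registers $m=(m_0,\dots,m_k)\in\Z^{k+1}$ and finitely many states, among them a final state $\dagger$. Every state $q\neq\dagger$ has two successors $q^0,q^1$ and one of the following instructions, in which $i\ne j$:
\begin{itemize}
\item $\ins{give}(i,j)$: transfer $1$ from register $i$ to register $j$;
\item $\ins{pour}(i,j)$: transfer $m_i$ from register $i$ to register $j$;
\item $\ins{split}(i,j)$: transfer $m_i/2$ from register $i$ to register $j$;
\item $\ins{test}(i)$: go to $q^0$ if $m_i$ is even, and to $q^1$ if it is odd;
\item $\ins{signal}$: do nothing.
\end{itemize}
Except for tests, $q^0=q^1$ is the next state. The sum of the registers is invariant. A run is \emph{clean} if it only splits even registers and, should it reach $\dagger$, does so with $m=0$.

\begin{lem}\label{lem:machines}
  \leavevmode
  \begin{enumerate}
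  \item There is a halving machine without signals, with a state $q_*$, such that the run from $(q_*;-1-2^n,1,2^n,0,0,0)$ is clean for all $n\in\N$, and the set of $n$ for which it reaches $\dagger$ is not recursive.
  \item There is a halving machine with an infinite clean run in which the set of times of signals is not ultimately periodic.
  \end{enumerate}
\end{lem}
\begin{proof}
  We simulate a Minsky machine, which has two counters $c_1,c_2\in\N$ that may be incremented, tested for zero, and decremented when positive. Between simulated steps we keep $m_1=2^{c_1}$, $m_2=2^{c_2}$, $m_3=m_4=m_5=0$ and $\sum m_i=0$. The zero test of $c_i$ is $\ins{test}(i)$, and its decrement is $\ins{split}(i,0)$. To increment $c_i$, repeat the following round:
  \begin{enumerate}
  \item[(a)] $\ins{give}(0,3)$;
  \item[(b)] while $m_i$ and $m_3$ are both even, do $\ins{split}(i,4)$ and $\ins{split}(3,5)$;
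  \item[(c)] remember, in the state, the parity of $m_3$;
  \item[(d)] $\ins{pour}(4,i)$ and $\ins{pour}(5,3)$.
  \end{enumerate}
  Stop after the first round in which the remembered parity is even, and then do $\ins{pour}(i,0)$ and $\ins{pour}(3,i)$.

  In round number $y\ge1$, step (b) starts with $m_i=2^{c_i}$ and $m_3=y$. It terminates, and leaves $m_3$ even precisely if $2^{c_i+1}$ divides $y$. Step (d) restores both values. The last round therefore has $y=2^{c_i+1}$, and we finish with $m_i=2^{c_i+1}$ and $m_3=m_4=m_5=0$.

  For (1), simulate a Minsky machine for which halting from the counters $(0,n)$ is undecidable~\cite{minsky}, see also~\cite[\S2]{bm}. When it halts, do $\ins{pour}(1,0)$ and $\ins{pour}(2,0)$, which makes all registers zero, and go to $\dagger$.

  For (2), alternate forever between incrementing $c_1$ and signalling. There are infinitely many signals, and the gaps between them tend to infinity.
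\end{proof}

\subsection{The automaton}
Fix a halving machine. The alphabet $\Sigma$ consists of
\begin{itemize}
\item a letter $\star$;
\item eight letters $i_1,\dots,i_8$ for each register $i$;
\item \emph{tokens}, which come in pairs $e,\bar e$: a pair $e_i,\bar e_i$ for each register $i$, a pair $f,\bar f$, and four pairs named after $b_q,c_q,b'_q,c'_q$ for each state $q\ne\dagger$;
\item \emph{idle} letters $z_1,\dots,z_\iota$, where $\iota\in\{2,3\}$ has the parity of the number of pairs of tokens.
\end{itemize}
Put $d=\#\Sigma$. Let $\tau\in\Sym(\Sigma)$ exchange the two tokens of every pair and fix the other letters. Since $d-1\equiv\iota\pmod2$, cycles of length $d$ or $d-2$ have the same sign as $\tau$.

For each state $q\ne\dagger$ we define a word without repeated letters,
\[w_q=\star\;e_0U_0\bar e_0\;e_1U_1\bar e_1\cdots e_kU_k\bar e_k\;V\;Y.\]
The block $U_i$ is $i_1i_2i_3i_4$, with the following exceptions, according to the instruction of $q$:
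\[\begin{array}{lll}
    \ins{give}(i,j):&U_i=i_1i_2i_3i_4\,\bar f,&U_j=j_1j_2j_3j_4\,f;\\
    \ins{pour}(i,j):&U_i\text{ is empty},&U_j=j_1j_2j_3j_4\,i_1i_2i_3i_4;\\
    \ins{split}(i,j):&U_i=i_1i_2,&U_j=j_1j_2j_3j_4\,i_3i_4.
  \end{array}\]
The block $V$ is $b_qc_q\bar b_q\bar c_q$, except that for $\ins{test}(i)$ it is
\[V=b_qc_q\bar b_q\bar c_q\;\,b'_qc'_q\;\,i_5\,\bar c'_q\,i_6\,i_7\,\bar b'_q\,i_8.\]
The block $Y$ lists the remaining letters: the unused pairs as factors $e\bar e$, the unused quadruples as factors $i_5i_6i_7i_8$, and the idle letters. If the instruction is $\ins{signal}$, we leave out $z_1$ and $z_2$.

Let $\gamma_q\in\Sym(\Sigma)$ be the cycle that sends each letter of $w_q$ to the next, and the last to $\star$. Put $\pi_q=\tau\gamma_q$ for $q\neq\dagger$, and $\pi_\dagger=1$. All these permutations $\pi_q$ are even.

We now define the automorphisms. Put
\[\alpha_i=(i_1\;i_3)(i_2\;i_4)(i_5\;i_7)(i_6\;i_8).\]
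Let $a$ have root permutation $\alpha_0$, section $a@0_3=a$, and all other sections trivial. Let $\sigma_i\in\Sym(\Sigma)$ exchange $0_j$ with $i_j$ for $j=1,\dots,8$, so that $\sigma_0=1$, and put $a_i=\sigma_ia\sigma_i$. Then $a_i$ has root permutation $\alpha_i$, and its only non-trivial section is $a_i@i_3=a$. The $a_i$ have disjoint supports. For $s\in\Z$, the power $a_i^s$ has root permutation $\alpha_i^s$ and sections
\begin{equation}\label{eq:halves}
  a_i^s@i_1=a^{\lfloor s/2\rfloor},\qquad a_i^s@i_3=a^{\lceil s/2\rceil},
\end{equation}
the others being trivial.

Give each token a value $\lambda(e)$, with $\lambda(\bar e)=\lambda(e)^{-1}$, as follows. Put $\lambda(e_i)=\sigma_i$ and $\lambda(f)=a$. Every even permutation is a commutator in the symmetric group~\cite{ore}, so we may choose the other values in $\Sym(\Sigma)$ with
\[[\lambda(b_q),\lambda(c_q)]=\pi_{q^0},\qquad[\lambda(b'_q),\lambda(c'_q)]=\pi_{q^0}^{-1}\pi_{q^1},\]
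where $[g,h]=ghg^{-1}h^{-1}$. Finally, let $t$ have root permutation $\tau$ and sections
\[t@\star=t,\qquad t@e=\lambda(e)\text{ for every token }e,\]
the others being trivial. Then $t^2$ fixes the first level, has section $t^2$ at $\star$, and has trivial sections elsewhere. So $t$ has order $2$.

The set $\{t,a,a^{-1}\}\cup\Sym(\Sigma)$ is closed under sections, so it is the stateset of a Mealy machine. Outside the identity, its only cycles are one loop at each of $t$, $a$ and $a^{-1}$, and no edge joins $a$ and $a^{-1}$ or leads from them to $t$. It therefore has linear activity. Let $G$ be the group that it generates. We encode the configuration $(q,m)$ by
\[g(q,m)=t\,a_0^{m_0}\cdots a_k^{m_k}\,\pi_q\in G.\]
In particular $g(\dagger,0)=t$.

\begin{prop}\label{prop:return}
  Let $(q,m)\to(q',m')$ be a step of a clean run, and put $g=g(q,m)$. The $g$-orbit of the letter $\star$ is $\Sigma\setminus\{z_1,z_2\}$ if the instruction of $q$ is $\ins{signal}$, and is $\Sigma$ otherwise. If $\ell$ is the length of this orbit, then
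  \[g^\ell@\star=g(q',m').\]
\end{prop}
\begin{proof}
  Put $\alpha=\prod_i\alpha_i^{m_i}$. It commutes with $\tau$, so the root permutation of $g$ is $\tau\alpha\tau\gamma_q=\alpha\gamma_q$. The sections of $g$ are $t$ at $\star$ and $\lambda(e)$ at each token $e$. At $i_1$ and $i_3$ they are given by~\eqref{eq:halves} with $s=m_i$. All others are trivial.

  The permutation $\alpha\gamma_q$ sends a letter $x$ of $w_q$ to the letter that follows $x\cdot\alpha$. Its cycle through $\star$ is thus obtained from $w_q$ by rearranging, for each $i$ with $m_i$ odd, two of the following factors:
  \begin{align*}
    i_1i_2i_3i_4&\ \longrightarrow\ i_1i_4i_3i_2,\\
    i_5i_6i_7i_8&\ \longrightarrow\ i_5i_8i_7i_6,\\
    i_5\,\bar c'_q\,i_6\,i_7\,\bar b'_q\,i_8&\ \longrightarrow\ i_5\,\bar b'_q\,i_8\,i_7\,\bar c'_q\,i_6.
  \end{align*}
  The first factor does occur in $w_q$, because an odd register is not being split. Exactly one of the other two occurs. The rearranged word has the same letters as $w_q$, which proves the first claim.

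  The section $g^\ell@\star$ is the product of the sections of $g$ along the rearranged word. The letter $\star$ contributes $t$. A factor $i_1i_2i_3i_4$, rearranged or not, contributes $a^{m_i}$. When register $i$ is split, $i_1i_2$ and $i_3i_4$ each contribute $a^{m_i/2}$. The tokens $f,\bar f$ contribute $a,a^{-1}$. For every instruction, then, $U_i$ contributes $a^{m'_i}$, and $e_iU_i\bar e_i$ contributes $\sigma_ia^{m'_i}\sigma_i=a_i^{m'_i}$.

  The first four letters of $V$ contribute $\pi_{q^0}$. For $\ins{test}(i)$, the remaining tokens of $V$ come in the order $b'_qc'_q\bar c'_q\bar b'_q$ if $m_i$ is even, and contribute $1$. If $m_i$ is odd they come in the order $b'_qc'_q\bar b'_q\bar c'_q$, and contribute $\pi_{q^0}^{-1}\pi_{q^1}$. So $V$ always contributes $\pi_{q'}$. The block $Y$ contributes $1$, and the whole product is $g(q',m')$.
\end{proof}

\subsection{Proof of Theorem~\ref{main:linear}}
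Consider a clean run. Let $h_j\in G$ encode its configuration at time $j$. For every step of the run, let $\ell_j$ be the length of the $h_j$-orbit of $\star$, and put $L_j=\ell_0\cdots\ell_{j-1}$. By Proposition~\ref{prop:return} and induction,
\begin{equation}\label{eq:run}
  \text{the $h_0$-orbit of $\star^j$ has length $L_j$,\quad and\quad}h_0^{L_j}@\star^j=h_j.
\end{equation}

For (1), use the first machine of Lemma~\ref{lem:machines}, and put
\[g_n=t\,a_0^{-1-2^n}a_1\,a_2^{2^n}\,\pi_{q_*}.\]
Consider the run with $h_0=g_n$. There are no signals, so all $\ell_j$ equal $d$. If the run is infinite, then $g_n$ is level-transitive by~\eqref{eq:run}. Suppose instead that it reaches $\dagger$ at time $N$. For $j<N$, the element $h_j$ permutes $\Sigma$ in a single cycle. So $h_j^d$ fixes the first level, and all its sections at letters are conjugate to $h_{j+1}$. The order of $h_j$ is thus $d$ times that of $h_{j+1}$. Since $h_N=t$, the order of $g_n$ is $2d^N$. Hence $g_n$ has finite order precisely when the machine halts.

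For (2), use the second machine, and put $g=h_0$. By~\eqref{eq:run}, the word $\star^jz_1$ is in the $g$-orbit of $\star^{j+1}$ if and only if $z_1$ is in the $h_j$-orbit of $\star$. Therefore
\[\{j\in\N\mid\exists y:(\star^\omega,\star^jz_1y)\in\mathscr O_{\langle g\rangle}\}\]
is the set of times at which there is no signal. If $\mathscr O_{\langle g\rangle}$ were $\omega$-regular, this set would be ultimately periodic, and it is not.

For the last assertion, take the Mealy machine of $g$ and add a letter $\diamond$, which every state fixes with trivial section. Add also a state with trivial root permutation, whose section at $\diamond$ is $g$ and whose other sections are trivial. The activity is still linear. Only the new state moves words beginning with $\diamond$, so the group generated by all states has the same orbits on $\diamond\Sigma^\omega$ as $g$ has on $\Sigma^\omega$. Its orbit relation is therefore not $\omega$-regular.\qed

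\medskip
The example also shows that finiteness of the core's monoid matters in Theorem~\ref{main:closure}. Every section of $g$ outside the ray $\star^\omega$ lies in the group $\langle a,\Sym(\Sigma)\rangle$, which is generated by bounded automata. So $g$ would be narrow if bounded subautomata were allowed as cores.

\section{Polynomial activity}\label{ss:poly}
Say that an automaton has \emph{polynomial activity} if the length-$n$ paths that avoid the trivial states, starting anywhere, have polynomially many different outputs. For Mealy machines this is the definition of~\cite{bgkp}, and for invertible ones it is Sidki's.

When all states are generators, the obstruction found in~\S\ref{ss:linear} does not arise. If a subautomaton generates an infinite semigroup, we already know the answer. If not, it may be used as a core.

\begin{thm}\label{thm:poly}
  Let $\mathscr A$ be an automaton of polynomial activity in which every $R_q$ is a partial map. One can decide whether the semigroup generated by all the $R_q$ is finite.
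\end{thm}
\begin{proof}
  We maintain a core $C$ that contains the trivial states, starting with those states. If $C=Q$, the semigroup is finite. Otherwise, choose a strongly connected component $K\subseteq Q\setminus C$ all of whose outgoing edges lead to $C$. Let $\mathscr A'$ be the subautomaton on $C\cup K$, with all states initial. We claim that it is narrow with core $C$.

  Fix $p\in K$. Two closed paths at $p$ of equal length $\ell$ have the same output. Otherwise their concatenations would give $2^j$ outputs of length $j\ell$, contradicting polynomial activity. Now any path in $K$ extends to a closed path at $p$, by adding fewer than $\#K$ edges at each end. Its output is determined by its length and the lengths of the two extensions. There are thus at most $(\#K)^2$ outputs of each length, and the claim follows from Proposition~\ref{prop:narrow}.

  By Corollary~\ref{cor:finite}, we can decide whether $\{R_q\mid q\in C\cup K\}$ generates a finite semigroup. If it does not, the whole semigroup is infinite. If it does, $C\cup K$ is a larger core, and we repeat with it. The procedure stops after at most $\#Q$ rounds.
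\end{proof}

The group generated by an invertible Mealy machine is finite if and only if the semigroup generated by its states is finite. This completes the proof of Theorem~\ref{main:poly}.

\end{document}
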